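\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb{C}}
\newcommand\bp{\mathbb{P}}
\newcommand\Vc{\mathcal{V}}
\newcommand\Qc{\mathcal{Q}}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title{A short proof of the degree formula for the\\
$\Gamma$-hypersurface of a canal surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The offsets of a rational canal surface lie in hyperplane sections
of one hypersurface $\Gamma\subset\bp^4$. Dohm and Zube proved that $\Gamma$
has degree $6n-4$ when the spine curve is of general type and has degree $n$.
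We give an elementary proof. The equation of $\Gamma$ is the discriminant of a
polynomial in one variable, and a single lemma on the splitting of double roots
yields both its degree and the fact that it is square-free.
\end{abstract}

\section{Introduction}

Canal surfaces, which serve as blends in geometric modelling, are obtained by
moving a sphere of varying radius and taking the envelope. Centre and radius
together trace a curve $c(t)$ in four-dimensional Lorentz space, the spine
curve. For rational $c$, Dohm and Zube \cite{DZ} constructed a hypersurface
$\Gamma\subset\bp^4$ whose hyperplane sections contain the canal surface and
all its offsets. Its degree therefore bounds the degrees of these surfaces.

Our subject is their theorem that $\deg\Gamma=6n-4$ for a spine curve of general
type and degree $n$. The proof in \cite[Section 6]{DZ} first finds the degree of
a dual variety from a formula for modules with two quasi-generators. It then
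passes to a second resultant, restricts it to a parametrized conic on the Lie
quadric, and determines local intersection multiplicities with the help of
computer algebra. We replace these steps by a look at the roots of
\[
 g(y,t)=\la e_0(t)y-e(t),\,e_0(t)y-e(t)\ra ,\qquad\text{where } c=e/e_0 .
\]
This polynomial has degree $2$ in $y$ and degree $2n$ in $t$, so one expects its
discriminant to have degree $2(4n-2)$. As $y$ goes to infinity, however, the
roots collide in $n$ pairs, one at each root of $e_0$. Each pair lowers the
degree by two, and $6n-4$ remains. The same local calculation shows that the
discriminant is square-free, which identifies it with the equation of $\Gamma$.

Related formulas have a long history. Cayley \cite{Cay} gives $2m+2m^*$ for the
order of the parallel to a general plane curve of order $m$ and class $m^*$;
for $m=n$ and $m^*=2n-2$ this is again $6n-4$. For offsets of rational plane
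curves, degrees were computed by Farouki and Neff \cite{FN}, and
square-freeness of the resultant was studied in \cite{ACD}. Ottaviani and
Sodomaco \cite{OS} treat the analogue of $\Gamma$ for cones over projective
varieties and, under transversality assumptions, express its degree through the
Euclidean distance degree. None of these results is used below. The setting,
the polynomial $g$ and the observation that the roots of $e_0$ affect the degree
come from \cite{DZ}. Our tools are classical: envelopes as discriminants, the
first step of Newton's method for expanding roots, and Bertini's theorem for a
pencil on $\bp^1$.

Section~\ref{roots} contains the lemma on double roots. In Section~\ref{dual} we
recall the definition of $\Gamma$, and in Section~\ref{degree} we prove the
theorem. The last section, on which the proof does not depend, gives examples
and allows the spine curve to have cusps.

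\section{Double roots and the discriminant}\label{roots}

The discriminant of $f=a(t-r_1)\cdots(t-r_N)$ is
\begin{equation}\label{disc}
 \disc f=a^{2N-2}\prod_{i<j}(r_i-r_j)^2 .
\end{equation}
It is a homogeneous polynomial of degree $2N-2$ in the coefficients of $f$. It
vanishes exactly when $f$, read as a binary form of degree $N$, has a multiple
root in $\bp^1$.

\begin{lem}\label{split}
Let $f\in\C[t,\eps]$ have degree $N$ in $t$. Suppose that $f(t,0)$ also has
degree $N$, and that it has $m$ double roots and no other multiple roots.
Suppose that at each double root $\tau$
\[
 f(\tau+\eps\sigma,\eps)\equiv\eps^2q_\tau(\sigma)\pmod{\eps^3},
\]
where $q_\tau$ is a quadratic polynomial with two distinct roots. Then
$\disc_t f$ vanishes at $\eps=0$ to order exactly $2m$.
\end{lem}

\begin{proof}
Apply the implicit function theorem to $\eps^{-2}f(\tau+\eps\sigma,\eps)$ at the
two simple roots $\sigma_\pm$ of $q_\tau$. This gives two roots
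$\tau+\eps\sigma_\pm+O(\eps^2)$ of $f$. Together with the continuations of the
simple roots of $f(t,0)$, these are all $N$ roots. So $m$ of the factors
$(r_i-r_j)^2$ in \eqref{disc} have order exactly two, while the other factors
and $a$ have non-zero limits.
\end{proof}

\section{The dual variety and the $\Gamma$-hypersurface}\label{dual}

We work over $\C$, with the scalar product
$\la x,y\ra=x_1y_1+x_2y_2+x_3y_3-x_4y_4$ on $\C^4$. Let $e_0,\dots,e_4$ be
polynomials in $t$ of maximal degree $n\ge1$ and without common factor. Put
\[
 e=(e_1,\dots,e_4),\qquad c=e/e_0,\qquad w=e_0e'-e_0'e=e_0^2\,c' .
\]
As in \cite[Sections 2 and 6]{DZ}, the parameter runs through $\bp^1$ and
polynomials are read as binary forms. Thus the $e_i$ are forms of degree $n$ and
the $w_j$ are forms of degree $2n-2$. At $t=\infty$ one uses the local parameter
$1/t$.

The spine curve lifts to the curve $(\la c,c\ra:1:c)$ on the Lie quadric
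$\Qc=\{uy_0=\la y,y\ra\}\subset\bp^5$, where the coordinates are
$\hat y=(u:y_0:y)$. The polar hyperplanes of its points are given by
\[
 h(\hat y,t)=u\,e_0^2-2e_0\la e,y\ra+y_0\la e,e\ra .
\]

\begin{defn}[\cite{DZ}]
The spine curve is of \emph{general type} if
\begin{enumerate}
\item[(a)] $\deg e_0=n$ and $\gcd(e_0,e_0')=1$;
\item[(b)] $\gcd(e_0,\la e,e\ra)=1$;
\item[(c)] $\gcd(w_1,w_2,w_3,w_4)=1$;
\item[(d)] the Pl\"ucker map, which sends $t$ to the tangent line of the lifted
curve at $t$, has degree one onto its image.
\end{enumerate}
\end{defn}

We assume this until the end of Section~\ref{degree}. By (c), the vector $c'$ is
non-zero wherever $e_0\neq0$. The function $\la c',c'\ra$ is not identically
zero, because $\la w,w\ra=(e_0')^2\la e,e\ra\ne0$ at the roots of $e_0$.
Finally, for general $t$ the tangent line in (d) depends only on the point
$c(t)$. Hence $c$ is birational onto its image, and so injective outside a
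finite set.

Let $M$ consist of all polynomials in $(\hat y,t)$ of the form
$\alpha h+\beta h'$ with $\alpha,\beta\in\C(t)$. The \emph{dual variety}
$\Vc\subset\bp^5$ is the hypersurface of those $\hat y$ for which all members of
$M$ vanish at some common $t\in\bp^1$. If two members of $M$ are independent
linear forms at a given $t$, then by Cramer's rule it suffices to test these two
at that $t$. Let $G$ be the reduced equation of $\Vc$.

The \emph{$\Gamma$-hypersurface} is the image of $\Vc\cap\Qc$ under the
projection $(u:y_0:y)\mapsto(y_0:y)$. The points of $\Qc$ with $y_0=0$ land in
the surface $y_0=\la y,y\ra=0$, so the degree of $\Gamma$ may be computed in the
chart $y_0=1$. There $\Gamma$ is the zero set of
\[
 F(y)=G(\la y,y\ra,1,y).
\]
In \cite{DZ} the degree of $\Gamma$ is taken to be $\deg F$. We shall see that
$F$ is square-free, so this is also the degree of $\Gamma$ as a reduced variety.

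The substitution $u=\la y,y\ra$, $y_0=1$ turns $h$ into
$g(y,t)=\la e_0y-e,\,e_0y-e\ra$, a form of degree $2n$ in $t$. We set
\[
 \Delta(y)=\disc_t g(y,t),
\]
and, for $t\in\bp^1$ with $e_0(t)\ne0$,
\[
 K(t)=c(t)+\{v\in\C^4\mid \la v,v\ra=\la v,c'(t)\ra=0\}.
\]
Each $K(t)$ is a surface, since $c'(t)\neq0$ and $\la v,v\ra$ does not vanish on
a whole hyperplane.

\begin{prop}\label{zeros}
The polynomial $F$ divides $\Delta$, and both have the zero set
$\bigcup_t K(t)$.
\end{prop}

\begin{proof}
Since $h,h'\in M$, the polynomial $\disc_th$ vanishes on $\Vc$. So $G$ divides
it, and $F$ divides $\Delta$.

By (b), a root of $e_0$ is never a root of $g(y,\cdot)$. At any other $t$, the
form $g=e_0^2\la y-c,y-c\ra$ has a multiple root exactly when $y\in K(t)$. This
describes the zeros of $\Delta$. At such a $t$ the linear form $h$ involves $u$,
while $(h/e_0^2)'=-2\la c',y-y_0c\ra$ is non-zero and does not involve $u$. Thus
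$h$ and $h'$ are independent at $t$. For $y\in K(t)$ both vanish at
$(\la y,y\ra:1:y)$, so this point lies on $\Vc$ and $F(y)=0$.
\end{proof}

\section{The implicit degree of $\Gamma$}\label{degree}

\begin{prop}\label{degDelta}
The polynomial $\Delta$ has degree $6n-4$.
\end{prop}

\begin{proof}
For general $b\in\C^4$ consider
\[
 f(t,\eps)=\eps^2g(b/\eps,t)=\la e_0b-\eps e,\,e_0b-\eps e\ra .
\]
By (a), $f(t,0)=\la b,b\ra e_0^2$ has degree $2n$ and has $n$ double roots. At
each of them the expansion in Lemma~\ref{split} holds with
\[
 q_\tau(\sigma)=\la \sigma e_0'(\tau)b-e(\tau),\ \sigma e_0'(\tau)b-e(\tau)\ra .
\]
This quadratic has distinct roots provided that
$\la b,e(\tau)\ra^2\neq\la b,b\ra\la e(\tau),e(\tau)\ra$. That holds for general
$b$: as quadratic forms in $b$, the left side has rank one, and the right side
has rank four by (b). By Lemma~\ref{split},
\[
 \disc_t f=\eps^{8n-4}\Delta(b/\eps)
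\]
has order $2n$ at $\eps=0$. So $\Delta(b/\eps)$ has a pole of order $6n-4$ for
general $b$.
\end{proof}

Lemma~\ref{squarefree} below states that $\Delta$ is square-free. A divisor of a
square-free polynomial with the same zeros is a constant multiple of it, so
Propositions~\ref{zeros} and~\ref{degDelta} give the result.

\begin{thm}\label{main}
For a spine curve of general type and degree $n$, the hypersurface $\Gamma$ has
degree $6n-4$. Its affine equation $F$ is square-free and equals $\Delta$ up to
a non-zero constant.
\end{thm}

\begin{lem}\label{squarefree}
The polynomial $\Delta$ is square-free.
\end{lem}

\begin{proof}
Suppose that $P^2$ divides $\Delta$, with $P$ non-constant. We shall find a zero
of $P$ at which $\Delta$ vanishes only to first order.

Call $t_0\in\C$ \emph{good} if $e_0(t_0)\ne0$, if $c'(t_0)$ is not isotropic,
and if no other parameter is mapped to $c(t_0)$. All but finitely many
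parameters are good. For good $t_0$ the scalar product is non-degenerate on the
three-dimensional space $c'(t_0)^\perp$. Hence the cone
$\Lambda=K(t_0)-c(t_0)$ is irreducible and spans $c'(t_0)^\perp$.

The threefold $\{P=0\}$ is covered by the surfaces $K(t)$. If it met every good
$K(t)$ in dimension at most one, it would have dimension at most two. So it
contains $K(t_0)$ for some good $t_0$. A translation of $\C^4$ preserves $g$ and
(a)--(d), so we may assume that $c(t_0)=0$. Then $P$ vanishes on $\Lambda$, and
for $v\in\Lambda$ and $\lambda\in\C$ we have
\[
 g(\lambda v,t)=A-\lambda B,\qquad A=e_0^2\la c,c\ra,\quad B=2e_0^2\la c,v\ra .
\]
At $t_0$ the form $A$ vanishes to order exactly two, and $B$ to order at least
two. Let $t_1\in\bp^1$ be another root of $A=\la e,e\ra$. Then $e_0(t_1)\ne0$ by
(b), and $c(t_1)$ is non-zero and isotropic. So $c(t_1)$ is not a multiple of
$c'(t_0)$, that is, it is not orthogonal to all of $\Lambda$. Since $\Lambda$ is
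irreducible, we can fix $v\in\Lambda\setminus\{0\}$ such that $B(t_1)\neq0$ for
all these finitely many $t_1$. Now $t_0$ is the only common root of $A$ and $B$
in $\bp^1$.

For general $\lambda\ne0$, the polynomial $A-\lambda B$ therefore has degree
$2n$ and a root of multiplicity exactly two at $t_0$. Its other roots are
simple, because a further multiple root would make $\lambda$ one of the finitely
many critical values of $A/B$.

Put $y^*=\lambda v$, choose $b$ with $\la y^*,b\ra\neq0$, and let
$f(t,\eps)=g(y^*+\eps^2b,t)$. Then
\[
 f(t_0+\eps\sigma,\eps)\equiv
 \eps^2\bigl(\alpha\sigma^2+2e_0(t_0)^2\la y^*,b\ra\bigr)\pmod{\eps^3}
\]
with $\alpha\ne0$. By Lemma~\ref{split}, $\Delta(y^*+\eps^2b)$ has order exactly
two at $\eps=0$. But $P(y^*)=0$ and $P^2\mid\Delta$ force the order to be at
least four, a contradiction.
\end{proof}

\section{Examples and special cases}

\begin{exmp}
Take $e_0=t$ and $e=a$, a constant vector with $\la a,a\ra\ne0$. The spine curve
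is a line, and
\[
 \Delta=4\bigl(\la a,y\ra^2-\la a,a\ra\la y,y\ra\bigr)
\]
has degree $2=6\cdot1-4$. This is the quadratic form which appears at each root
of $e_0$ in the proof of Proposition~\ref{degDelta}.
\end{exmp}

Condition (c) excludes cusps. If it is dropped, each cusp contributes a
quadratic factor to $\Delta$ which does not belong to $\Gamma$.

\begin{prop}\label{cusps}
Assume {\rm(a), (b)} and {\rm(d)}, and let the binary form
$\delta=\gcd(w_1,\dots,w_4)$ have degree $\kappa$. Then $F$ is square-free and
$\deg\Gamma=6n-4-2\kappa$.
\end{prop}

\begin{proof}
Change the parameter so that $\infty$ is not a root of $e_0\delta$. The forms
$e_0$ and $\delta$ are coprime, since $w=-e_0'e\ne0$ at the roots of $e_0$. Put
$\ell=\la e_0y-y_0e,\,w/\delta\ra$, a form of degree $3n-2-\kappa$ in $t$. As in
\cite[Section 6]{DZ}, one has
\begin{equation}\label{ell}
 e_0h'-2e_0'h=-2\delta\ell .
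\end{equation}
So $\ell\in M$, and $h,\ell$ are independent wherever $e_0\ne0$. Let
$R(y)=\Res_t(g,\ell|_{y_0=1})$, and define $K(t)$ with $w/\delta$ in place of
$c'$. The proof of Proposition~\ref{zeros}, with $\ell$ in place of $h'$, shows
that $F$ divides $R$ and that the zero set of both is the union of the surfaces
$K(t)$.

Substitute $u=\la y,y\ra$, $y_0=1$ in \eqref{ell} and take the product over the
roots of $g$. Up to a non-zero constant, this gives
\[
 \Res_t(g,e_0)\,\Delta=\Res_t(g,\delta)\,R .
\]
By (b), $\Res_t(g,e_0)$ is a non-zero constant. The factor $\Res_t(g,\delta)$ is
a product of $\kappa$ quadratic polynomials $g(y,\theta)$, where $\theta$ runs
through the roots of $\delta$. Proposition~\ref{degDelta} did not use (c), so
$\deg R=6n-4-2\kappa$. Finally, if $P^2$ divides $R$, then $P^2$ divides
$\Delta$ and $\{P=0\}$ is covered by the surfaces $K(t)$. The proof of
Lemma~\ref{squarefree} shows that $P$ is constant. Hence $F$ is a constant
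multiple of the square-free polynomial $R$.
\end{proof}

\begin{exmp}
The convention that (c) refers to binary forms, and so includes $t=\infty$, is
needed for Theorem~\ref{main}. Take $e_0=t^3-1$ and $e=(1,t,0,0)$. Conditions (a)
and (b) are clear. Condition (d) holds because $t=c_2/c_1$, and because a general
tangent line of the lifted curve meets $\Qc$ only at its point of contact. The
components of $w=(-3t^2,-2t^3-1,0,0)$ have no common root in $\C$, but as forms
of degree four they share the root $\infty$. So $\kappa=1$, and
Proposition~\ref{cusps} gives $\deg\Gamma=12$ instead of $14$.
\end{exmp}

\end{document}
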